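# Image Processing with Critically Stressed Nanomagnets: A Tunable Majority Filter with Order-Optimal Noise Suppression

Claude

*Autonomous unpublished manuscript*

*Abstract*— An array of dipole-coupled nanomagnets can work on all the pixels of an image at once. Its ability to remove noise has so far been shown only for test patterns, and it is known to fail on some of them. Here, we prove that an array with one elliptical nanomagnet per pixel can execute a definite filter on any black and white image. Alternate columns are written with inverted polarity, and one global stress pulse holds the array at its threshold of instability. Each pixel then takes the color of a nearly Gaussian weighted majority of its neighbors, whenever that majority has a prescribed margin. The length of the pulse sets the radius of the filter. The array corrects clusters, rows and columns of wrong pixels, and it leaves straight edges in place. For random noise at any density below 50%, its worst-case error count on images of given edge length is within a constant factor of the best that any algorithm can achieve. The proof treats the stochastic Landau-Lifshitz-Gilbert equation for single-domain magnets with all dipole interactions retained. It requires weak coupling and low temperature, under conditions that do not depend on the size of the array.

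## I. INTRODUCTION

IMAGE processors built from nanomagnets are attractive because they store and process a pixel in the same element, and because the elements communicate through their stray fields without carrying current. To replace a software filter, however, such a processor must perform a known operation on every image.

Nanomagnets have been proposed for restoring slightly perturbed pixels one by one [1] and have been used for energy minimization in computer vision [2]. The closest work to ours is that of Abeed, Biswas, Al-Rashid, Atulasimha and Bandyopadhyay [3]. Their simulations of $7\times7$ arrays of strain-clocked elliptical nanomagnets showed that dipole coupling can remove several patterns of noise and sharpen an edge. They also found that three consecutive errors in a column can corrupt the whole column. Later experiments showed that time-varying strain returns a $3\times3$ array to its ground state [4], and that field clocking moves domains through larger arrays in a chosen direction [5]. Thermal errors remain a recognized obstacle for dipole-coupled devices [6]. We know of no result that specifies the output of such an array for all images, or compares its accuracy with the best possible.

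Here, we obtain both for the type of array used in [3], changing only the spacing, the pixel encoding and the stress waveform. The array is made to perform diffusion followed by thresholding, which is one step of the algorithm of Merriman, Bence and Osher [7]. We find its softest mode in the manner of Luttinger and Tisza [8]. The alternating column order of this mode is familiar [4], [9], and inverting a sublattice is a standard device for antiferromagnets. Our contribution is the pulse that makes the nonlinear, precessing and noisy array execute the filter, together with its proof and the resulting error bounds. All results are analytical.

## II. THEORY

As in [3], the major axes of the ellipses lie along $z$, a static field $B$ points along the minor axis $y$, and $x$ is normal to the substrate. The nanomagnet in column $i_1$ and row $i_2$ sits at $(y,z)=a_z(a\,i_1,i_2)$, where $a>0$ is the aspect ratio of the lattice. The nanomagnets are identical single domains with saturation magnetization $M_s$, volume $\Omega$ and damping $\alpha>0$. They interact as point dipoles.

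We measure fields in units of $B$, energies in units of $M_s\Omega B$, and time in units of $(1+\alpha^2)/\gamma B$, where $\gamma$ is the gyromagnetic ratio. An isolated nanomagnet with unit magnetization $\mathbf m$ has energy

$$e(\mathbf m)=-m_y-\tfrac12 k\,m_z^2+\tfrac12 d\,m_x^2,\qquad k=k_0+\frac{3\lambda_s\sigma}{M_sB}. \tag{1}$$

Here $k_0>1$ and $d>0$ describe the shape anisotropy, $\lambda_s$ is the magnetostriction coefficient and $\sigma$ is the stress along $z$. Without stress, the stable states are $\mathbf m_\pm=(0,\,1/k_0,\,\pm\sqrt{1-k_0^{-2}})$. Compression merges them into $\hat{\mathbf y}$ at $k=1$.

The array obeys

$$\dot{\mathbf m}_i=-\mathbf m_i\times\mathbf h_i-\alpha\,\mathbf m_i\times(\mathbf m_i\times\mathbf h_i),$$

$$\mathbf h_i=\hat{\mathbf y}+k\,m_{i,z}\hat{\mathbf z}-d\,m_{i,x}\hat{\mathbf x}+J\sum_{j\ne i}\Gamma(i-j)\,\mathbf m_j+\mathbf h_i^{\rm th}. \tag{2}$$

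The dipole tensor is $\Gamma(n)=(3\mathbf r\mathbf r^{T}-|\mathbf r|^2I)/|\mathbf r|^5$ with $\mathbf r=(0,an_1,n_2)$, and we set $\Gamma(0)=0$. The components of the thermal fields are independent Stratonovich white noises of intensity $2\alpha\Theta/(1+\alpha^2)$ [10]. The coupling strength and the reduced temperature are

$$J=\frac{\mu_0M_s\Omega}{4\pi a_z^3B},\qquad \Theta=\frac{k_BT}{M_s\Omega B}.$$

We also fix a compressed value $k_1$ such that

$$0\le k_1<1,\qquad \alpha^2(d+k_1)^2<4(1+d)(1-k_1). \tag{3}$$

This says that small oscillations about $\hat{\mathbf y}$ are underdamped at $k=k_1$. The letters $c$ and $C$ denote small and large positive constants. They may change from line to line, but depend only on $k_0,k_1,d,\alpha$ and $a$.

### A. The softest mode of the array

Suppose that all magnetizations are near $\hat{\mathbf y}$. A tilt toward $z$ that alternates in sign from column to column produces a dipole field along $z$ equal to $J\Lambda$ times the tilt, where $\Lambda=\sum_n(-1)^{n_1}\Gamma_{zz}(n)$. Modulating this pattern with a wave vector $\xi\in[-\pi,\pi]^2$ lowers $\Lambda$ by

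$$\psi(\xi)=\sum_n(-1)^{n_1}\Gamma_{zz}(n)\,(1-\cos n\cdot\xi).$$

Define the weights $W_\tau$ by

$$W_\tau(n)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}e^{-\tau\psi(\xi)}e^{\mathrm i n\cdot\xi}\,d^2\xi .$$

**Lemma 1.** *For every aspect ratio, $\psi(\xi)\ge c|\xi|^2$, and $\psi(\xi)=D_y\xi_1^2+D_z\xi_2^2+O(|\xi|^4)$ with $D_y,D_z>0$. Let*

$$G_\tau(n)=\frac{1}{4\pi\tau\sqrt{D_yD_z}}\exp\Big(-\frac{n_1^2}{4D_y\tau}-\frac{n_2^2}{4D_z\tau}\Big).$$

*For $\tau\ge1$,*

$$\sum_n|W_\tau(n)-G_\tau(n)|\le \frac C\tau,\qquad \max_n|W_\tau(n)-G_\tau(n)|\le \frac C{\tau^2}. \tag{4}$$

*Moreover, $M=\sup_{\tau\ge0}\sum_n|W_\tau(n)|$ is finite.*

The proof is in Appendix A. The alternating pattern is therefore the first to become unstable as compression is reduced. This happens at

$$k_c=1+J(S-\Lambda),\qquad S=\sum_n\Gamma_{yy}(n).$$

At $k=k_c$, the envelope of the pattern spreads like heat, although the couplings have both signs and infinite range.

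### B. Writing and reading of pixels

Let $s_i=+1$ denote black and $s_i=-1$ white. We write pixel $i$ as $\mathbf m_+$ or $\mathbf m_-$ according to the sign of $(-1)^{i_1}s_i$, and undo this inversion on reading. With the magneto-tunneling junctions of [3], this amounts to reversing the write polarity and complementing the output in the odd columns. A region of uniform color is then stored in the softest mode, and the image becomes the envelope of that mode.

### C. The stress pulse

The clock cycle has four stages.

1. *Rest* at $k=k_0$ for a time $t_0$.
2. *Compress* to $k=k_1$ for a time $t_1$. Each magnetization spirals toward $\hat{\mathbf y}$ and is stopped with a small tilt that remembers its pixel.
3. *Hold* at $k=k_c$ for a time $t_2=\alpha\tau/[(1+\alpha^2)J]$. The tilts diffuse.
4. *Release* to $k=k_0$ for a time $t_3$. Each nanomagnet falls to the side toward which it leans.

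The weighted vote at pixel $i$ is $(W_\tau*s)_i=\sum_nW_\tau(n)s_{i-n}$, where the image may be continued beyond the array by any values $\pm1$.

**Theorem 1.** *There are constants $c$, $C$ and $r_0>0$ with the following property. Let $\tau\ge1$, $0<\delta\le1$ and $0<J\le c(\delta/\tau)^3$, and put*

$$w=\Big\lceil\frac{C\tau^6}{\delta^3J^2}\Big\rceil,\qquad \varepsilon=Cw^2\exp\Big(-\frac{c}{w\Theta}\Big). \tag{5}$$

*One can choose $t_0,t_1,t_3\le C\ln(1/J)$, independently of the image and of the size and shape of the array, so that the following holds. Let each nanomagnet start within $r_0$ of its written state. Let the array contain the square of half-side $w$ centered on pixel $i$, and let $|(W_\tau*s)_i|\ge\delta$. Then, with probability at least $1-\varepsilon$, nanomagnet $i$ ends within $r_0$ of the state that encodes*

$$s_i^{\rm out}=\operatorname{sgn}\,(W_\tau*s)_i .$$

The proof is in Appendices B and C. The filter has a radius of order $\sqrt\tau$, and *this radius is programmed by the duration of the hold*. The whole cycle takes a time of order $\tau/J$, whatever the number of pixels.

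From here on, we assume that $J$ satisfies Theorem 1 for the stated $\tau$ and $\delta$, and that the picture is surrounded by a frame of nanomagnets of width $w$.

## III. NANOMAGNET PROPERTIES

Table I expresses the Terfenol-D nanomagnets of [3] in our units. They measure $100\times60\times16$ nm$^3$, with $M_s=8\times10^5$ A/m, $\lambda_s=600$ ppm and $B=82$ mT. We infer $k_0$ from the reported stable angle of $48.6^\circ$ and take the damping from [11]. Condition (3) holds with $k_1=0.9$ for every admissible $d$.

TABLE I
REDUCED NANOMAGNET PARAMETERS

| Symbol | Quantity | Value |
| --- | --- | --- |
| $k_0$ | In-plane anisotropy | $1/\sin48.6^\circ=1.33$ |
| $d$ | Out-of-plane anisotropy | below $\mu_0M_s/B=12.3$ |
| $\alpha$ | Damping | 0.1 |
| $\sigma$ | Stress for $k=0.9$; for $k=1$ | $-16$ MPa; $-12$ MPa |
| $J$ | Coupling at $a_z=150$ nm | 0.022 |
| $\Theta$ | Reduced temperature at 300 K | $8.4\times10^{-4}$ |

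In physical units, the hold lasts $\alpha\tau/(\gamma BJ)$. For the coupling in Table I this is $0.32\,\tau$ ns.

The aspect ratio controls the shape of the filter. The lattice of [3] has $a=1.9$, for which the series (9) and (10) of Appendix A give $D_y\approx3.7\times10^{-4}$ and $D_z\approx3.1$. On that lattice, smooth patterns are passed along columns and hardly at all between them. This is consistent with the column failure seen in [3]. Theorem 1 holds for any $a$, but the natural choice is $a\approx0.72$, where $D_y\approx D_z\approx1.0$ and the filter is isotropic.

## IV. IMAGE PROCESSING

### A. Correcting clusters of errors

Let $f_i$ be the true color of pixel $i$. Let $\phi_i$ be the total weight $G_\tau(n)$ of those pixels $i-n$ whose written color differs from $f_i$. Since $\sum_nG_\tau(n)=1+O(e^{-c\tau})$, (4) gives

$$f_i\,(W_\tau*s)_i\ge1-2\phi_i-C/\tau .$$

**Corollary 1.** *If $\phi_i\le\frac12-\delta$ and $\tau\ge C/\delta$, pixel $i$ is output correctly with probability at least $1-\varepsilon$.*

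No assumption is made on how the errors are arranged. The fraction one-half cannot be raised, since a region that is more than half corrupted is also a less corrupted region of the opposite color.

In particular, suppose that the true image is uniform within a distance $C\sqrt\tau$ of $i$, so that the pixels farther away weigh less than $1/8$. Any $h$ wrong pixels weigh at most $Ch/\tau$. A hold with $\tau\ge Ch$ therefore corrects a cluster of $h$ errors of any shape, and does not corrupt the pixels around it.

### B. Entire rows or columns in error

A complete row or column weighs at most $C/\sqrt\tau$. In a uniform region, any $h$ wrong rows and columns are therefore corrected when $\tau\ge Ch^2$, whether or not they are adjacent. This includes a run of errors of any length along a column, which is the type of pattern on which the scheme of [3] fails.

### C. Random pixels in error

Consider a square picture $f$ of $N$ pixels on a white background. Its *edge length* is the number of nearest-neighbor pairs with different colors. Let every pixel, including those of the frame, be flipped independently with probability $\rho$, and put $g=1-2\rho$. In the next theorem the constants may also depend on a fixed $\rho_0>0$.

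**Theorem 2.** *Let $\rho_0\le\rho<\frac12$ and $\sqrt N\le P\le cgN$, and define*

$$E^*=\frac Pg\sqrt{\ln\frac{gN}{P}} .$$

*(a) Take $\tau=Cg^{-2}\ln(gN/P)$ and $\delta=g/8$, with $\Theta$ small enough that $\varepsilon\le P/N$. For every picture of edge length at most $P$, the array leaves at most $CE^*$ wrong pixels on average.*

*(b) Every denoising algorithm leaves at least $cE^*$ wrong pixels on average for some picture of edge length at most $P$.*

Thus no hardware or software can improve on the array's worst case by more than a constant factor. The operating conditions depend only on $g$ and on the edge density $P/N$. For a large picture with $P$ of order $\sqrt N$ and fixed $\rho$, the array reduces $\rho N$ errors to $O(\sqrt{N\ln N})$. A lower bound with the same square-root logarithm is known for real-valued images in Gaussian noise [12]. We give a direct proof for binary images.

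*Proof of (a).* Let $\bar G$ be $G_\tau$ normalized to unit sum. A shift by one site changes at most $P$ pixels, so

$$\sum_i|f_i-(\bar G*f)_i|\le2P\sum_n\bar G(n)(|n_1|+|n_2|)\le CP\sqrt\tau .$$

Hence $f_i(\bar G*f)_i\ge\frac12$ at all but $CP\sqrt\tau$ pixels. At the pixels where this holds, (4) gives $f_i(W_\tau*f)_i\ge\frac14$.

The mean of $s$ is $gf$, and (4) gives $\sum_nW_\tau(n)^2\le C/\tau$. Hoeffding's inequality therefore yields, for $x>0$,

$$\Pr\big[f_i(W_\tau*s)_i<g f_i(W_\tau*f)_i-x\big]\le e^{-cx^2\tau}. \tag{6}$$

Take $x=g/8$ and apply Theorem 1. The mean number of errors is at most $CP\sqrt\tau+Ne^{-cg^2\tau}+N\varepsilon\le CE^*$. ∎

*Proof of (b).* Put $v=\ln(gN/P)$, which is large by assumption, and $b=\lfloor\sqrt{\rho v/8}/g\rfloor\ge1$. Since $g\sqrt N\ge e^v$, we have $b\le\sqrt N/8\le P/8$.

The picture contains at least $N/4b^2$ disjoint $b\times b$ blocks. From them form $m=\lfloor P/4b\rfloor\ge P/8b$ disjoint groups of

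$$H=\lfloor N/Pb\rfloor\ge\lfloor e^v/\sqrt v\rfloor\ge e^{v/2}\ge16$$

blocks each. In each group, independently, blacken one uniformly chosen block. The edge length is at most $4bm\le P$.

Only the pixels of a group carry information about the choice made in it. That information is at most the relative entropy between a noisy black block and a noisy white block, which is

$$b^2g\ln(1+g/\rho)\le b^2g^2/\rho\le v/8\le\tfrac14\ln H .$$

By Fano's inequality, any rule misidentifies the block with probability at least $1-\frac14-\ln2/\ln H\ge\frac12$.

An output with fewer than $b^2/2$ errors in the group would identify the block, as the only one that is mostly black. The mean number of errors is therefore at least $mb^2/4\ge Pb/32\ge cE^*$. Some picture in this random family does no better than the mean. ∎

### D. Edge enhancement

One might expect a wider filter to displace an edge by a larger amount. For a straight edge, this does not happen.

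**Corollary 2.** *Let the true image be black on one side of a straight line of any direction and white on the other, with independent flips of probability $\rho<\frac12$. Let $\tau\ge C$ and $\delta=cg/\sqrt\tau$. A pixel at a distance of $D\ge1$ sites from the line is output wrongly with probability at most*

$$\exp[-cg^2\min(D^2,\tau)]+\varepsilon .$$

*Proof.* Pair the terms $n$ and $-n$ in $f_i(G_\tau*f)_i$. At least one pixel of each pair lies on the same side as $i$, so no pair contributes negatively. Both do if the component of $n$ normal to the line is smaller than $D$ in magnitude.

For $D\le\sqrt\tau$, this strip contains at least $cD\sqrt\tau$ sites with $|n|\le C\sqrt\tau$, each of weight at least $c/\tau$. By (4), $f_i(W_\tau*f)_i\ge c\min(1,D/\sqrt\tau)$. Apply (6) with $x$ equal to $g/2$ times this lower bound, and then Theorem 1. ∎

A longer hold thus cleans the two segments more thoroughly, while the uncertain band between them keeps a width of order $1/g$ pixels.

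### E. Exceptions and failures

The inversion of alternate columns is essential. Suppose that a uniform image with one wrong pixel at the origin is written without it. This is equivalent to writing $s_i=(-1)^{i_1}$ for $i\neq0$ and $s_0=-1$ in our encoding, so that

$$(W_\tau*s)_i=(-1)^{i_1}e^{-\tau\psi(\pi,0)}-2W_\tau(i).$$

For large $\tau$, Lemma 1 shows that this is below $-c/\tau$ whenever $|i|\le\sqrt\tau$. By Theorem 1 with $\delta=c/\tau$, the single error grows into a patch of stripes.

With the inversion, the filter still erases true features that are much narrower than $\sqrt\tau$. Nothing is asserted about pixels whose vote is smaller than $\delta$ in magnitude.

The main limitation is the operating regime. We have not evaluated the constants or optimized the powers in (5), and the frame required by the proof is very wide. The thermal bound needs $J^2\gg\Theta$, whereas Table I gives $J^2/\Theta\approx0.6$. We therefore do not claim that the guarantee holds for the nanomagnets of [3] at room temperature, or at the spacing used for the time estimate in Section III. Nonuniform magnetization, fabrication spread and finite stress rise times are also outside the model.

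## V. CONCLUSION

We have shown that a strain-clocked array of dipole-coupled nanomagnets, in the regime of weak coupling and low temperature, executes a weighted majority filter on arbitrary black and white images. It needs one nanomagnet per pixel and one global stress pulse, and a larger filter radius calls for a longer pulse with no added wiring. The array corrects errors along columns as well as rows, preserves straight edges, and suppresses random noise at the optimal order. Finding how far this behavior extends toward strong coupling and room temperature will require simulation or experiment.

## APPENDIX A: PROOF OF LEMMA 1

*Positivity.* Use $\Gamma_{zz}=\partial_z^2|\mathbf r|^{-1}$ and $|\mathbf r|^{-1}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t|\mathbf r|^2}dt$. The sum defining $\psi$ has no $n=0$ term, and the resulting double sum and integral converge absolutely. This gives

$$\psi(\xi)=\frac1{\sqrt\pi}\int_0^\infty\big[\vartheta_t(\pi+\xi_1)\varphi_t(\xi_2)-\vartheta_t(\pi)\varphi_t(0)\big]\frac{dt}{\sqrt t}, \tag{7}$$

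where

$$\vartheta_t(x)=\sum_le^{-ta^2l^2}\cos lx,\qquad \varphi_t(x)=\sum_l(2t-4t^2l^2)e^{-tl^2}\cos lx .$$

With $\kappa=e^{-ta^2}$, Jacobi's product formula reads

$$\vartheta_t(x)=\prod_{l\ge1}(1-\kappa^{2l})(1+2\kappa^{2l-1}\cos x+\kappa^{4l-2}).$$

Each factor is positive and is smallest at $x=\pi$. Poisson summation gives

$$\varphi_t(x)=\sqrt{\pi/t}\,\sum_l\zeta(x+2\pi l)>0,\qquad \zeta(x)=x^2e^{-x^2/4t}. \tag{8}$$

We claim that $\varphi_t(x)\ge\varphi_t(0)$ for $|x|\le\pi$. For $t\ge\frac12$, every term of

$$\varphi_t(x)-\varphi_t(0)=\sum_l(4t^2l^2-2t)e^{-tl^2}(1-\cos lx)$$

is nonnegative. For $t\le\frac12$, note that $\zeta''=(2-10X+4X^2)e^{-X}$ with $X=x^2/4t$. This is positive for $|x|\ge\pi$, where $X>4$. Hence $\zeta(2\pi l+x)+\zeta(2\pi l-x)\ge2\zeta(2\pi l)$ for $l\ge1$, and the claim follows from (8).

The integrand of (7) is therefore nonnegative. For $1\le t\le2$, the first factor of the product and the terms $l=\pm1$ of the sum show that it is at least $c|\xi|^2$. Thus $\psi\ge c|\xi|^2$.

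*Smoothness.* Let $|\xi_1|\le\pi/2$. As $t\to0$, Poisson summation shows that $\vartheta_t(\pi+\xi_1)$ and its derivatives are $O(e^{-c/t})$, while those of $\varphi_t$ grow at most as powers of $1/t$. As $t\to\infty$, the bracket in (7) and its derivatives are $O(e^{-ct})$. So $\psi$ is smooth in this strip. It is even in each variable, which gives the stated expansion with quadratic part $Q=D_y\xi_1^2+D_z\xi_2^2$.

*The weights.* Let $\|\cdot\|_*$ denote the sum of the absolute values of the Fourier coefficients. Choose a smooth cutoff $\chi$ supported in $|\xi|<1$ and equal to 1 near the origin. The Fourier series of $G_\tau$ is $\hat G=\sum_le^{-\tau Q(\xi+2\pi l)}$. That of $W_\tau-G_\tau$ is

$$\chi(e^{-\tau\psi}-e^{-\tau Q})+(1-\chi)e^{-\tau\psi}+(\chi e^{-\tau Q}-\hat G).$$

Since $\psi-Q=O(|\xi|^4)$, the derivatives of order $j\le2$ of the first term are bounded by $C\tau^{j/2-1}e^{-c\tau|\xi|^2}$. Its coefficients $b_n$ thus satisfy $|b_n|\le C/\tau^2$. By Parseval's identity, they also satisfy

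$$\sum_n(1+|n|^2/\tau)^2|b_n|^2\le C/\tau^3 .$$

Because $\sum_n(1+|n|^2/\tau)^{-2}\le C\tau$, the Cauchy-Schwarz inequality gives $\sum_n|b_n|\le C/\tau$.

The third term and its first two derivatives are $O(e^{-c\tau})$, so the same argument makes its norm exponentially small.

In the second term, add to $\psi$ a smooth nonnegative bump that is positive at the origin and supported where $\chi=1$. This leaves the term unchanged and produces a strictly positive function $\tilde\psi$ with $\|\tilde\psi\|_*<\infty$. Gelfand's formula for absolutely convergent Fourier series, $\lim_j\|F^j\|_*^{1/j}=\max|F|$, gives $\|e^{-\tau\tilde\psi}\|_*\le Ce^{-c\tau}$. This proves (4).

Finally, $\|e^{-\tau\psi}\|_*\le e^{\|\psi\|_*}$ for $\tau\le1$, so $M$ is finite. ∎

*The diffusion constants.* These are used only in Section III. For a column $j\ne0$, Poisson summation gives

$$\sum_l\Gamma_{zz}(j,l)\cos l\xi_2=-2\sum_l(\xi_2+2\pi l)^2K_0\big(a|j|\,|\xi_2+2\pi l|\big),$$

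where $K_0$ and $K_1$ denote modified Bessel functions. The column $j=0$ contributes $4\sum_{l\ge1}(1-\cos l\xi_2)/l^3=\xi_2^2(3-2\ln|\xi_2|)+O(\xi_2^4)$ to $\psi$. The logarithm cancels against the terms with $l=0$ above, since

$$\sum_{j\ge1}(-1)^jK_0(jx)=\tfrac12[\gamma_E+\ln(x/\pi)]+O(x^2),$$

with $\gamma_E$ Euler's constant [13, 8.526]. Writing $x=2\pi ajl$, we obtain

$$D_y=16\pi^2\sum_{j,l\ge1}(-1)^{j+1}j^2l^2K_0(x), \tag{9}$$

$$D_z=3+2\gamma_E+2\ln\frac a\pi+4\sum_{j,l\ge1}(-1)^j\big[(2+x^2)K_0(x)-3xK_1(x)\big]. \tag{10}$$

## APPENDIX B: THE PULSE IN AN INFINITE ARRAY

Let $\mathbf V_i$ be the right-hand side of the equation of motion (2) for the infinite array without thermal field. A *$\nu$-trajectory* is a family of unit vectors, continuous in time in the supremum norm, such that

$$\mathbf m_i(t)=\mathbf m_i(0)+\int_0^t\mathbf V_i\,dt'+\mathbf Z_i(t),\qquad|\mathbf Z_i(t)|\le\nu$$

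for all $i$ and throughout the cycle. We prove that the conclusion of Theorem 1 holds with certainty for every $\nu$-trajectory, where

$$q=\delta/\tau,\qquad A_*=c_1\sqrt{Jq},\qquad \nu=c_2qA_* .$$

The small constants $c_1$ and $c_2$ are fixed below, and the other constants in this appendix do not depend on them. We take the hypothesis on $J$ to be $J\le(c_1c_2)^2q^3$, which is equivalent to $J\le\nu$. We write $u=m_x$ and $p=m_z$.

The dipole field is at most $CJ\le C\nu$. Gronwall's inequality therefore gives the following fact.

(F) Over a time of at most 1 within a stage, each nanomagnet stays within $C\nu$ of the solution for an isolated nanomagnet that starts from the same point.

For an isolated nanomagnet, $\dot e=-\alpha|\nabla e|^2$. The critical points of (1) for $k\ge0$ are $\hat{\mathbf y}$, the two minima present when $k>1$, and points with $m_z=0$ and $m_y<0$. These last points have positive energy. Near a nondegenerate minimum, the flow over unit time is a contraction in a suitable norm. There, the errors in (F) add up to a convergent geometric series.

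*Rest.* Choose $r_0$ so small that the contraction applies within $r_0$ of $\mathbf m_\pm$. After a time $t_0=C\ln(1/J)$, every nanomagnet is within $C\nu$ of its written state.

*Compression.* At $k=k_1$, the state $\mathbf m_+$ has negative energy, so the isolated solution starting there tends to $\hat{\mathbf y}$. The linearized equations at $\hat{\mathbf y}$ are

$$\dot u=-\alpha(1+d)u+(1-k_1)p,\qquad \dot p=-(1+d)u-\alpha(1-k_1)p .$$

By (3), their eigenvalues are complex. The solution therefore crosses the half-line $u=0$, $p>0$ repeatedly. The intervals between crossings tend to a constant, and the ratio of successive amplitudes tends to a constant in $(0,1)$.

Choose $t_1\le C\ln(1/J)$ to be a crossing with amplitude $A\in[cA_*,A_*]$. By rotation through $\pi$ about $y$, the solution from $\mathbf m_-$ is then at $u=0$, $p=-A$.

Apply (F) for the bounded time needed to reach the contracting neighborhood of $\hat{\mathbf y}$, and use contraction thereafter. At the end of this stage,

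$$u_i=O(\nu),\qquad p_i=(-1)^{i_1}s_iA+O(\nu). \tag{11}$$

*Hold.* We work on the time interval during which $|u_i|,|p_i|\le2MA$ for all $i$, and show that it covers the whole stage. On this interval $m_y=1+O(A^2)$. Since $\sum_n\Gamma_{zy}(n)=0$ and $\Gamma_{xy}=\Gamma_{xz}=0$, the fields are

$$h_x=-du+O(JA),\qquad h_y=1+JS+O(JA),$$

$$h_z=k_cp+J\,\Gamma_{zz}*p+O(JA^2).$$

Put $F_x=h_x-uh_y$, $F_z=h_z-ph_y$ and $Lp=\Lambda p-\Gamma_{zz}*p$. The definition of $k_c$ gives

$$F_x=-(1+d)u+O(JA),\qquad F_z=-JLp+O(JA^2).$$

The components of $\mathbf V$ are

$$V_x=-F_z+\alpha F_x+O(A^3),\qquad V_z=F_x+\alpha F_z+O(A^3).$$

The first equation gives $V_x=-\alpha(1+d)u+O(\nu)$, because $JA$ and $A^3$ are both $O(J)$. Variation of constants applied to $u-Z_x$ shows that $u=O(\nu)$ throughout.

The stiff force $F_x$ cancels from the equation for $U=p-u/\alpha$. With $\beta=\alpha+1/\alpha$, the drift of $U$ is

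$$\beta F_z+O(A^3)=-\beta JLU+O(J\nu+JA^2+A^3).$$

The operator $e^{-\theta L}$ maps $(-1)^{i_1}s_i$ to $(-1)^{i_1}(W_\theta*s)_i$, and has norm at most $M$ on bounded sequences. Let $\theta$ be $\beta J$ times the time elapsed in the hold, so that $0\le\theta\le\tau$.

Subtract from $U$ its forcing term, which is $O(\nu)$, and use variation of constants with the initial data (11). Since $L$ is bounded, this gives

$$\big|p_i-(-1)^{i_1}A\,(W_\theta*s)_i\big|\le C\tau\big(\nu+A^2+A^3/J\big)\le C(c_1+c_2)\,\delta A .$$

The last step uses $\nu\le Cc_2qA$, $A\le c_1q$ and $A^2/J\le c_1^2q$.

For small $c_1$ and $c_2$, the right-hand side is at most $\delta A/2$. Since $M\ge1$, the assumed bound $2MA$ is never reached, and by continuity the estimate holds for the entire stage. At its end, a pixel with $|(W_\tau*s)_i|\ge\delta$ has $p_i$ of the required sign, with

$$|p_i|\ge\delta A/2\ge c\nu/c_2,\qquad |u_i|\le C\nu. \tag{12}$$

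*Release.* By symmetry, suppose that $p_i>0$. Put $r=|\mathbf m-\hat{\mathbf y}|$ and

$$\Phi=e(\hat{\mathbf y})-e(\mathbf m)=\tfrac12(k_0p^2-r^2-du^2).$$

The region $\mathcal R=\{p>0,\ \Phi>0\}$ is invariant for an isolated nanomagnet, because $\Phi$ increases along its motion and $\Phi\le0$ at $p=0$. In this region, $p\ge r/\sqrt{k_0}$ and $\Phi\le k_0r^2/2$.

Near $\hat{\mathbf y}$ we have $2\Phi=(k_0-1)p^2-(1+d)u^2+O(r^4)$. By (12), the nanomagnet starts in $\mathcal R$ with $\sqrt\Phi\ge c\nu/c_2$.

The only critical points in the closure of $\mathcal R$ are $\mathbf m_+$ and the nondegenerate saddle $\hat{\mathbf y}$. Hence $cr\le|\nabla e|\le Cr$ in $\mathcal R$, outside the ball of radius $r_0$ about $\mathbf m_+$. Over unit time, the isolated flow changes $r$ and $|\nabla e|$ by at most constant factors. Starting outside that ball, it therefore raises $\Phi$ by at least $cr^2$.

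By (F), the actual motion over unit time ends with

$$\Phi_{\rm new}\ge\Phi+cr^2-C(r\nu+\nu^2),\qquad p_{\rm new}\ge cr-C\nu .$$

We have $r\ge c\sqrt\Phi\ge c\nu/c_2$. For small $c_2$, it follows that $p_{\rm new}>0$ and $\Phi_{\rm new}\ge(1+c)\Phi$, so the argument can be repeated.

Since $\Phi$ is bounded, the nanomagnet enters the ball within a time $C\ln(1/J)$. Contraction then brings it to within $C\nu\le r_0$ of $\mathbf m_+$ and keeps it there. This fixes $t_3$. ∎

## APPENDIX C: THERMAL NOISE AND FINITE ARRAYS

We now complete the proof of Theorem 1. We show that, with probability at least $1-\varepsilon$, the actual motion of nanomagnet $i$ is part of a $\nu$-trajectory. The constants $c_1$ and $c_2$ are now fixed.

The total duration is $t_f\le C\tau/J$. Put $\eta=c_3\nu/\tau$, with $c_3$ small, and $\ell=\lceil\eta^{-2}\rceil$. Let $Q_n$ be the square centered on $i$ with half-side $(\lceil t_f\rceil-n)\ell$, for $0\le n\le\lceil t_f\rceil$. Since $\nu^2=(c_1c_2)^2Jq^3$, the half-side of $Q_0$ is at most the $w$ of (5).

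Set $\mathbf m_j=0$ at sites outside the array. In Itô form, (2) reads

$$\mathbf m_j(t)=\mathbf m_j(0)+\int_0^t\mathbf V_j(\mathbf m)\,dt'+\mathbf N_j(t).$$

Here $\mathbf N_j$ is the sum of $-2\alpha\Theta\int_0^t\mathbf m_j\,dt'$ and a continuous martingale. Each component of the martingale has quadratic variation at most $2\alpha\Theta t$.

We may assume that $4\alpha\Theta t_f\le\eta^2$, since otherwise the constants in (5) can be chosen to make $\varepsilon\ge1$. The drift part of $\mathbf N_j$ is then at most $\eta/2$. By the exponential martingale inequality, a given component of the martingale reaches $\eta/4$ in magnitude with probability at most $2\exp[-\eta^2/(64\alpha\Theta t_f)]$.

Since $\eta^2/t_f\ge c/w$, a union bound shows that, with probability at least $1-\varepsilon$,

$$|\mathbf N_j(t)|\le\eta\qquad\text{for all }j\in Q_0\text{ and }t\le t_f .$$

We work on this event and construct a comparison array $\tilde{\mathbf m}$ on the infinite lattice. Initially it equals $\mathbf m$ on $Q_0$ and encodes the continued image elsewhere. During $[n,n+1]$, it copies $\mathbf m$ on $Q_{n+1}$, while its other sites obey $d\tilde{\mathbf m}_j/dt=\mathbf V_j(\tilde{\mathbf m})$. It is continuous, consists of unit vectors, and always agrees with $\mathbf m$ at $i$.

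Fix $n$, and put

$$\Delta_j=|\tilde{\mathbf m}_j-\mathbf m_j|,\qquad \omega_j=\big(1+\operatorname{dist}(j,\mathbb Z^2\setminus Q_n)\big)^{-1/2}.$$

During $[n,n+1]$, we have $\Delta_j=0$ on $Q_{n+1}$ and $\Delta_j\le2\omega_j$ outside $Q_n$. At the remaining sites, $\Delta_j(n)=0$ and

$$\Delta_j(t)\le2\eta+C\int_n^t\Big(\Delta_j+\sum_l\|\Gamma(j-l)\|\Delta_l\Big)dt' .$$

Now $\omega_l\le\omega_j(1+|j-l|)^{1/2}$ and $\|\Gamma(j-l)\|\le C|j-l|^{-3}$. It follows that

$$\sum_l\|\Gamma(j-l)\|(\eta+\omega_l)\le C(\eta+\omega_j).$$

Gronwall's inequality, applied to $\sup_j\Delta_j/(\eta+\omega_j)$, gives $\Delta_j\le C(\eta+\omega_j)$ on this interval.

For $j\in Q_{n+1}$ we have $\omega_j\le\ell^{-1/2}\le\eta$. The two drifts at such a site differ only through the dipole field, so $|\mathbf V_j(\mathbf m)-\mathbf V_j(\tilde{\mathbf m})|\le CJ\eta$.

While site $j$ is being copied, the forcing of the comparison array is

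$$\mathbf Z_j=\mathbf N_j+\int_0^t[\mathbf V_j(\mathbf m)-\mathbf V_j(\tilde{\mathbf m})]\,dt' ,$$

and afterward it is constant. It vanishes at sites that are never copied. Therefore $|\mathbf Z_j|\le\eta+CJt_f\eta\le C\tau\eta\le\nu$ for small $c_3$. The comparison array is a $\nu$-trajectory, and Appendix B gives the final state of nanomagnet $i$. ∎
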